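\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\Gt}{\widetilde{\PSL}_2(\bbR)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[The enhanced Riley conjecture]{Euler numbers of real parabolic representations and the enhanced Riley conjecture}
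\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relative Euler numbers of parabolic representations of knot groups into $\SL_2(\bbR)$. For two-bridge knots we count, with signs, the representations of each Euler number, and so prove the enhanced Riley conjecture of Dunfield and Rasmussen. We deduce that if a two-bridge knot has signature $\sigma<0$, then $r$-surgery on it has left-orderable fundamental group for every rational $r<|\sigma|-1$ that is not a positive odd integer. For an alternating knot of genus $g$, we sharpen the Milnor--Wood inequality $|e|\le 2g-1$ to $|e+\sigma/2|\le g-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Representations of a knot group into $\SL_2(\bbR)$ carry both arithmetic and topological information. In this paper we are mainly concerned with the \emph{parabolic} ones: the irreducible representations that send a meridian to a matrix of trace $2$. Every real place of the trace field of a hyperbolic knot gives one, by Galois conjugation of the holonomy. A parabolic representation $\rho$ has a relative Euler number $e(\rho)\in\bbZ$, and the Milnor--Wood inequality \cite{Mil58,Woo71} says that $|e(\rho)|\le 2g-1$, where $g$ is the genus of the knot. Calegari showed that the inequality is strict for fibered hyperbolic knots and used this to exclude totally geodesic surfaces \cite{Cal06}. Culler and Dunfield deformed parabolic representations to construct left-orders on Dehn fillings \cite{CD18}.

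Le and Palmer carried Calegari's obstruction over to non-fibered knots \cite[Theorem 1.4]{LP}. To apply it, they lift the meridians to $\Gt$, evaluate the longitude there, and compare the resulting Euler number with the genus. They did this numerically for $24$ knots \cite[Table 1]{LP}. Their values for two-bridge knots are strikingly regular: they find $(3,1)$ for $7_3$, $7_5$ and $9_4$, and $(5,3,1)$ for $9_3$ and $9_9$. The goal of this paper is to run the same lifting computation along a whole family of matrices, rather than at one representation at a time. This settles a conjecture, not considered in \cite{LP}, which accounts for the pattern.

We first recall what was known. Let $K$ be a two-bridge knot and let $\sigma$ be its signature, normalized to be $-2$ for the right-handed trefoil. Riley conjectured that $K$ has at least $|\sigma|/2$ real parabolic representations \cite{Ril72}. Tran proved this for double twist knots \cite{Tra16}, and Gordon proved it in general using Sturm sequences \cite{Gor17}. Dunfield and Rasmussen then interpreted $-\sigma/2$ as a signed count $h(K)$ of these representations, in the style of Casson and Lin \cite{DR}. Sorting the count by Euler number, they defined the \emph{extended Lin invariant}. For a two-bridge knot it takes the form
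\begin{equation}\label{eq:htilde}
\widetilde h(K)=\sum_{\rho\in\cP(K)}\iota(\rho)\,\bigl(t^{e(\rho)}+t^{-e(\rho)}\bigr).
\end{equation}
Here $\cP(K)$ is the set of real parabolic representations up to conjugacy, and $\iota(\rho)=\pm1$ is a local intersection number (see Section \ref{sec:prelim} for these definitions and the sign of $e$). On the basis of computer calculations, they proposed the following.

\begin{conj}[Enhanced Riley conjecture \cite{DR}]\label{conj:ERC}
Every two-bridge knot $K$ satisfies
\[
\widetilde h(K)=-\frac{t^{\sigma}-t^{-\sigma}}{t-t^{-1}}.
\]
\end{conj}

Riley's original conjecture records only the value at $t=1$. We are not aware of an earlier proof of the enhanced version. In our main theorem we assume $\sigma\le0$, which can be arranged by passing to the mirror image.

\begin{thm}\label{thm:main}
Conjecture \ref{conj:ERC} is true. More precisely, let $K$ be a two-bridge knot with $\sigma\le 0$. Then $e(\rho)$ is odd for every $\rho\in\cP(K)$, and for each odd integer $n$,
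\[
\sum_{\rho\in\cP(K),\ e(\rho)=n}\iota(\rho)=
\begin{cases}
1 & \text{if } 0<n<|\sigma|,\\
0 & \text{otherwise.}
\end{cases}
\]
In particular, each of $1,3,\dots,|\sigma|-1$ is the Euler number of a real parabolic representation of $K$.
\end{thm}

The $L$-space conjecture \cite{BGW13} predicts that every nontrivial surgery on a hyperbolic two-bridge knot has left-orderable fundamental group. For a general two-bridge knot with $\sigma<0$, the best interval of slopes that we know of is $(-\infty,1)$, due to Dunfield and Rasmussen \cite{DR}. Knowing the Euler numbers lets us reach slopes that grow with the signature. We write $K(r)$ for $r$-surgery on $K$.

\begin{thm}\label{thm:LO}
Let $K$ be a two-bridge knot with $\sigma<0$, and let $r<|\sigma|-1$ be a rational number that is not a positive odd integer. Then $\pi_1(K(r))$ is left-orderable.
\end{thm}

The endpoint $|\sigma|-1$ is sharp for the torus knots $T(2,2g+1)$, whose surgeries of slope at least $2g-1$ do not have left-orderable fundamental group. Our argument does not decide the finitely many slopes $1,3,\dots,|\sigma|-3$. It uses representations with elliptic meridian. For recent work with hyperbolic meridian, see \cite{JT26,Wan26}.

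\subsection{Proof outline of Theorem \ref{thm:main} and Theorem \ref{thm:LO}}
A two-bridge knot group is generated by two meridians $a,b$ with one relation $wa=bw$. We send $a$ and $b$ to parabolic matrices depending on a parameter $s\ge0$, ignore the relation, and lift to $\Gt$ as in \cite[Section 5.1]{LP}. Let $\theta(s)$ be the distance that the lift of $w$ moves the fixed point of $a$. We show that:
\begin{itemize}
\item the relation holds exactly when $\theta(s)\in\frac12+\bbZ$, and the Euler number is then $2\theta(s)$;
\item $\theta(0)=0$, and $\theta(s)\to-\sigma/2$ as $s\to\infty$;
\item the local intersection number is the sign of $\theta'(s)$, up to one overall sign.
\end{itemize}
Theorem \ref{thm:main} follows by counting the crossings of each half-integer level. The function $\theta$ is a Pr\"ufer angle in the sense of oscillation theory \cite{Pru26}, and counting all levels together is a continuous form of Gordon's Sturm argument. The new ingredients are the identifications of the level with the Euler number and of the crossing direction with the intersection number. The second identification also orients the curve of representations with elliptic meridian. Theorem \ref{thm:LO} then comes from the translation number method of \cite{CD18,DR}.

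\subsection{Obstruction results}
The same lifting can be done crossing by crossing in any knot diagram, and this bounds the Euler number. The \emph{Seifert graph} $\cG$ of a diagram has a vertex for each Seifert circle and an edge for each crossing. Let $\cG_+$ and $\cG_-$ be the subgraphs formed by all the vertices together with the positive and the negative edges, respectively.

\begin{thm}\label{thm:bound}
For every diagram of a knot $K$ and every $\rho\in\cP(K)$,
\[
b_1(\cG_+)-b_1(\cG)<e(\rho)<b_1(\cG)-b_1(\cG_-).
\]
If $K$ is alternating of genus $g$ and signature $\sigma$, then $|e(\rho)+\sigma/2|\le g-1$.
\end{thm}

For alternating knots this halves the range allowed by the Milnor--Wood inequality. It also shows that Calegari's strict inequality $|e(\rho)|<2g-1$ holds for every alternating knot with $|\sigma|<2g$, fibered or not. Together with Theorem \ref{thm:main}, it verifies the hypothesis of the Le--Palmer obstruction for whole classes of knots.

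\begin{cor}\label{cor:TGS}
The complement of a hyperbolic knot $K$ contains no totally geodesic surface in either of the following cases.
\begin{enumerate}
\item $K$ is alternating with $|\sigma|<2g$, and its trace field has a real place and no proper subfield other than $\bbQ$.
\item $K$ is a two-bridge knot of genus at least $2$ whose determinant $p$ is prime, and $(p-1)/2$ is an odd prime.
\end{enumerate}
\end{cor}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes conventions and recalls the extended Lin invariant of a two-bridge knot. We prove Theorem \ref{thm:main} in Section \ref{sec:ERC} and Theorem \ref{thm:LO} in Section \ref{sec:LO}. Section \ref{sec:Seifert} contains the proofs of Theorem \ref{thm:bound} and Corollary \ref{cor:TGS}. Section \ref{sec:questions} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Let $K\subset S^3$ be an oriented knot with group $\Gamma$, meridian $\mu$ and preferred longitude $\lambda$. We write the Wirtinger relation at a crossing of sign $\varepsilon$ as
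\[
x_{\mathrm{out}}=x_{\mathrm{over}}^{\varepsilon}\,x_{\mathrm{in}}\,x_{\mathrm{over}}^{-\varepsilon}.
\]
Suppose that the knot, starting on the arc of $\mu$, passes under the arcs $x_1,\dots,x_N$ in this order, with signs $\varepsilon_1,\dots,\varepsilon_N$. Then
\begin{equation}\label{eq:longitude}
\lambda=x_N^{\varepsilon_N}\cdots x_1^{\varepsilon_1}\,\mu^{-(\varepsilon_1+\dots+\varepsilon_N)}.
\end{equation}
For the right-handed trefoil this makes $\mu^6\lambda$ central, so slopes have their usual sign. Throughout, irreducible means irreducible over $\bbC$.

\subsection{Parabolic representations and the Euler number}
Identify $\RP$ with $\bbR/\bbZ$ by $x\mapsto[\cos\pi x:\sin\pi x]$. Then $\Gt$ acts on $\bbR$, and its center is generated by $z\colon x\mapsto x+1$. The translation number $\trans\colon\Gt\to\bbR$ is continuous and invariant under conjugation, and it is additive on commuting elements \cite{Ghy01}.

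For $u,v\in\bbR^2$ put $\langle u,v\rangle=\det(u,v)$. For $v\neq0$, define $T_v\in\SL_2(\bbR)$ by
\[
T_v(x)=x+\langle x,v\rangle v.
\]
We have $T_u=T_v$ if and only if $u=\pm v$. Moreover, for $M\in\SL_2(\bbR)$,
\begin{equation}\label{eq:transvection}
MT_vM^{-1}=T_{Mv},\qquad \tr(T_uT_v^{\pm1})=2\mp\langle u,v\rangle^2 .
\end{equation}
Every nontrivial matrix of trace $2$ is either some $T_v$ or some $T_v^{-1}$, and conjugation by a matrix of determinant $-1$ exchanges the two types. We call the $T_v$ \emph{positive}. Each $T_v$ has a unique lift $\widetilde T_v\in\Gt$ with a fixed point. This lift fixes every preimage of $[v]$ and moves all other points of $\bbR$ upward.

Let $\cP(K)$ be the set of $\SL_2(\bbR)$-conjugacy classes of irreducible representations $\rho\colon\Gamma\to\SL_2(\bbR)$ with $\rho(\mu)$ positive. It is in bijection with the set of all parabolic representations up to conjugacy in $\GL_2(\bbR)$. The assignment $T_v\mapsto\widetilde T_v$ commutes with conjugation, so these lifts satisfy the Wirtinger relations. They define a lift $\widetilde\rho\colon\Gamma\to\Gt$ of each $\rho\in\cP(K)$. Since $\lambda$ commutes with $\mu$, the element $\widetilde\rho(\lambda)$ shifts the fixed points of $\widetilde\rho(\mu)$ by an integer
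\[
e(\rho)=\trans\widetilde\rho(\lambda).
\]
This is the \emph{Euler number} of $\rho$. Up to sign, it is the relative Euler class evaluated on a Seifert surface \cite[Section 2.4]{LP}.

\subsection{Two-bridge knot groups}
We refer to \cite[Chapter 12]{BZ} and \cite{Ril72} for this material. A two-bridge knot has a Schubert normal form given by coprime odd integers $p,q$ with $0<|q|<p$, where $p$ is the determinant. Put $\varepsilon_i=(-1)^{\lfloor iq/p\rfloor}$, so that $\varepsilon_{p-i}=\varepsilon_i$. Then
\[
\Gamma=\langle a,b\mid wa=bw\rangle,\qquad
w=a^{\varepsilon_1}b^{\varepsilon_2}\cdots a^{\varepsilon_{p-2}}b^{\varepsilon_{p-1}},
\]
where $a=\mu$ and $b$ are meridians. We choose the sign of $q$ so that the $\varepsilon_i$ are the signs of the crossings along a lower arc. Let $w^*$ be the word $w$ with $a$ and $b$ exchanged, which is also $w$ spelled backwards. Set
\[
m=\tfrac12(\varepsilon_1+\dots+\varepsilon_{p-1})\in\bbZ .
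\]
The longitude and the signature (see \cite[Section 9.3]{Mur96} or \cite{Gor17}) are
\begin{equation}\label{eq:twobridge}
\lambda=w^*w\,a^{-4m},\qquad \sigma=-2m .
\end{equation}

\subsection{The bridge sphere and the extended Lin invariant}\label{subsec:bridge}
Let $S$ be the four-punctured bridge sphere. The exterior of the upper tangle has free fundamental group $F=\langle a,b\rangle$. The relator $waw^{-1}b^{-1}$ is represented by a loop in $S$ enclosing the two endpoints of one lower arc. We may therefore choose loops $y_i$ around the punctures so that
\[
\pi_1(S)=\langle y_1,y_2,y_3,y_4\mid y_1y_2y_3y_4=1\rangle,
\]
and so that the map $\pi_1(S)\to F$ sends $y_1\mapsto waw^{-1}$ and $y_2\mapsto b^{-1}$. The group of the lower tangle is obtained by killing $y_1y_2$. It is free on $y_2$ and $y_3$, and it surjects onto $\Gamma$. We use the notation
\[
h=y_1y_2,\qquad b=y_2^{-1},\qquad y=y_3
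\]
both in $\pi_1(S)$ and for the images in $F$. The four elements $b$, $y$, $hb=y_1$ and $hy=y_4^{-1}$ are each conjugate in $F$ to one of $a^{\pm1},b^{\pm1}$. The elements $b$ and $y$ generate $\Gamma$.

The characters of irreducible representations $\pi_1(S)\to\SL_2(\bbR)$ in which every $y_i$ is nontrivial of trace $2$ form a smooth surface $\Sigma$. Those that extend over the upper or the lower tangle form two curves in $\Sigma$, which meet in $\cP(K)$. The intersection points lie on the parts $L_1$ and $L_2$ of these curves where the two generating meridians of the tangle, oriented by $K$, can be taken positive. A positive pair $(T_u,T_v)$ is determined up to conjugacy by $|\langle u,v\rangle|\in(0,\infty)$. Hence each of $L_1$ and $L_2$ is a connected ray.

Dunfield and Rasmussen orient $\Sigma$, $L_1$ and $L_2$, and $\iota(\rho)$ in \eqref{eq:htilde} is the local intersection number of $L_1$ and $L_2$ at $\rho$. We will see that the intersections are transverse, so it makes no difference whether one counts at trace $2$ or at trace slightly below $2$. We do not need the details of their orientations. Any other choice changes all the $\iota(\rho)$ by one common sign, and that sign is fixed by their formula \cite{DR}
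\begin{equation}\label{eq:DR}
\sum_{\rho\in\cP(K)}\iota(\rho)=h(K)=-\sigma/2 .
\end{equation}

\section{The enhanced Riley conjecture}\label{sec:ERC}

Throughout this section and the next, $K$ is a two-bridge knot. We use the same letter for a word and for its image under a representation.

\subsection{The winding function}
Let $e_1,e_2$ be the standard basis of $\bbR^2$. For $s\ge 0$ put
\begin{equation}\label{eq:parabolic}
a=\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\end{equation}
For $s>0$ we have $a=T_{\sqrt s\,e_1}$ and $b=T_{\sqrt s\,e_2}$. Every irreducible pair of positive matrices is conjugate to \eqref{eq:parabolic} for exactly one $s>0$, so $s$ parametrizes $L_1$. The first part of the next lemma is due to Riley \cite{Ril72}. We include the short proof.

\begin{lem}\label{lem:Riley}
The matrices \eqref{eq:parabolic} satisfy $wa=bw$ with $s>0$ if and only if the upper left entry $w_{11}$ of $w$ vanishes. We have $w_{11}=\Lambda(s^2)$, where $\Lambda\in\bbZ[u]$ has degree $(p-1)/2$ and leading coefficient $\pm1$. The roots of $\Lambda$ modulo $2$ are the elements $\zeta+\zeta^{-1}$ with $\zeta\in\overline{\bbF}_2$, $\zeta^p=1$ and $\zeta\ne1$. In particular, the positive zeros of $w_{11}$ are simple.
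\end{lem}

\begin{proof}
Let $D=\operatorname{diag}(1,-1)$. The anti-automorphism $M\mapsto DM^{\mathsf T}D$ exchanges $a$ and $b$, so it fixes $w$. Hence $w_{21}=-w_{12}$. By \eqref{eq:transvection}, the relation holds if and only if $we_1=\pm e_2$. This forces $w_{11}=0$. Conversely, if $w_{11}=0$ then $\det w=1$ gives $w_{21}=\pm1$.

Conjugation by $D$ replaces $s$ with $-s$, so $w_{11}$ is even in $s$. Its term of highest degree is $\pm s^{p-1}$. Modulo $2$ we have $w\equiv(ab)^{k}$ with $k=(p-1)/2$, and $\tr ab\equiv s^2$. Writing $s^2=\zeta+\zeta^{-1}$, the Cayley--Hamilton theorem gives
\[
\Lambda(\zeta+\zeta^{-1})\equiv\frac{\zeta^{p}-1}{\zeta^{k}(\zeta-1)}\pmod 2 .
\]
Since $p$ is odd, this exhibits $k$ distinct roots modulo $2$. So $\Lambda$ has simple roots.
\end{proof}

We write $\rho_s\in\cP(K)$ for the representation given by a positive zero $s$ of $w_{11}$. For every $s\ge0$, let $\widetilde a,\widetilde b\in\Gt$ be the lifts of \eqref{eq:parabolic} that have fixed points. For $s>0$ the fixed set of $\widetilde a$ is $\bbZ$ and that of $\widetilde b$ is $\frac12+\bbZ$. Let $\widetilde w$ and $\widetilde w^*$ be the words $w$ and $w^*$ evaluated on these lifts, and define
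\[
\theta(s)=\widetilde w(0).
\]
This is a smooth function on $[0,\infty)$, and $w_{11}=|we_1|\cos\pi\theta(s)$. By Lemma \ref{lem:Riley}, the representations $\rho_s$ correspond to the solutions of $\theta(s)\in\frac12+\bbZ$. There are finitely many, and $\theta'(s)\neq0$ at each of them.

\begin{prop}\label{prop:euler}
If $\theta(s)\in\frac12+\bbZ$, then $e(\rho_s)=2\theta(s)$.
\end{prop}

\begin{proof}
Rotation of $\bbR^2$ by $\pi/2$ conjugates $a$ to $b$ and $b$ to $a$. Its lift $x\mapsto x+\frac12$ therefore exchanges $\widetilde a$ and $\widetilde b$ by conjugation, and so
\[
\widetilde w^*(x)=\widetilde w\bigl(x-\tfrac12\bigr)+\tfrac12 .
\]
Write $\theta(s)=k+\frac12$. Since $\widetilde a$ fixes $0$ and $\widetilde w$ commutes with integer translations, \eqref{eq:twobridge} gives
\[
\widetilde\rho_s(\lambda)(0)=\widetilde w^*\bigl(k+\tfrac12\bigr)=\widetilde w(k)+\tfrac12=k+\theta(s)+\tfrac12=2\theta(s).\qedhere
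\]
\end{proof}

\begin{prop}\label{prop:limit}
We have $\theta(0)=0$ and $\lim_{s\to\infty}\theta(s)=m$.
\end{prop}

\begin{proof}
At $s=0$ both lifts are the identity. As $s\to\infty$, the map $\widetilde a^{\,\varepsilon}$ converges, locally uniformly away from its fixed set, to the map that sends a point to the nearest fixed point above it if $\varepsilon=1$, or below it if $\varepsilon=-1$. The same holds for $\widetilde b^{\,\varepsilon}$.

Apply the letters of $\widetilde w$ to $0$ one at a time, starting from the right. We claim that the point reached after $j$ letters converges to $\frac12(\varepsilon_{p-1}+\dots+\varepsilon_{p-j})$. This is trivial for $j=0$. If it holds for $j$, then the limit is an integer when $j$ is even, and the next letter is $\widetilde b^{\pm1}$. It is a half-integer when $j$ is odd, and the next letter is $\widetilde a^{\pm1}$. In both cases the limit lies midway between consecutive fixed points of the next letter, which therefore moves it by $\frac12\varepsilon_{p-j-1}$ in the limit. The case $j=p-1$ of the claim is the proposition.
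\end{proof}

\begin{cor}\label{cor:levels}
For each odd integer $n$,
\[
\sum_{e(\rho_s)=n}\sgn\theta'(s)=
\begin{cases}
1&\text{if }0<n<2m,\\
-1&\text{if }2m<n<0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:euler}, the sum counts with sign the crossings of the level $n/2$ by $\theta$. These crossings are transverse, and $\theta$ runs from $0$ to $m$.
\end{proof}

\subsection{Local intersection numbers}
It remains to compare $\sgn\theta'(s)$ with $\iota(\rho_s)$. The polynomial $w_{11}$ is not suitable for this, since the sign of its derivative differs from that of $\theta'$ by a factor that alternates with the level. We use instead the function
\[
\Psi=\tr\bigl(h\,(by-yb)\bigr)
\]
of a representation of $\pi_1(S)$. It depends only on the character, and it vanishes when $h=1$.

\begin{lem}\label{lem:defining}
Consider the triples $(h,b,y)$ in $\SL_2(\bbR)$ satisfying
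\[
\tr b=\tr y=\tr hb=\tr hy .
\]
Fix such a triple with $h=1$ and $\langle b,y\rangle$ irreducible.
\begin{enumerate}
\item At all nearby triples, $\Psi=0$ implies $h=1$.
\item If the derivative of $\Psi$ vanishes along a path of triples through the given one, then so does the derivative of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2c$ be the common trace, and let $H,X,Y$ be the traceless parts of $h,b,y$. Expanding $\tr hb$, $\tr hy$ and $\Psi$ gives
\[
\tr(HX)=\tr(HY)=c\,(2-\tr h),\qquad \tr\bigl(H[X,Y]\bigr)=\Psi .
\]
Irreducibility means that $1,b,y,by$ span the matrix algebra, so $X,Y,[X,Y]$ is a basis of $\mathfrak{sl}_2(\bbR)$. The trace form is nondegenerate. For $h$ near $1$, the equation $\det h=1$ gives $2-\tr h=O(|H|^2)$. Hence there is a constant $C$ with
\[
|H|\le C\bigl(|\Psi|+|H|^2\bigr)
\]
at all nearby triples. Both statements follow.
\end{proof}

Let $\Psi(s)$ denote the value of $\Psi$ on the representation \eqref{eq:parabolic} of $F$.

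\begin{lem}\label{lem:sign}
There is a sign $\kappa=\pm1$, depending only on $K$ and the choice of $y$, such that $\Psi'(s)\ne0$ and $\sgn\Psi'(s)=\kappa\sgn\theta'(s)$ for every $\rho_s\in\cP(K)$.
\end{lem}

\begin{proof}
Write $hb=T_{v_1}$, $b=T_{v_2}$ and $y=T_{v_3}^{\,\delta}$, where the vectors depend smoothly on $s$. The exponent $\delta=\pm1$ does not depend on $s$, because $y$ is conjugate in $F$ to a fixed one of $a^{\pm1},b^{\pm1}$. We take $v_2=\sqrt s\,e_2$ and $v_1=\pm\sqrt s\,we_1$, choosing the sign so that $v_1=v_2$ at the given zero $s_0$ of $w_{11}$.

We have $b^{-1}yb=T_{v}^{\,\delta}$ with $v=v_3-\langle v_3,v_2\rangle v_2$. By \eqref{eq:transvection},
\begin{align*}
\Psi&=\tr\bigl(T_{v_1}y\bigr)-\tr\bigl(T_{v_1}b^{-1}yb\bigr)
=\delta\bigl(\langle v_1,v\rangle^2-\langle v_1,v_3\rangle^2\bigr)\\
&=\delta\bigl(2\langle v_1,v_3\rangle\langle v_2,v_3\rangle\langle v_1,v_2\rangle+\langle v_2,v_3\rangle^2\langle v_1,v_2\rangle^2\bigr).
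\end{align*}
Near $s_0$ we have $\langle v_1,v_2\rangle=|v_1||v_2|\sin\pi\bigl(\theta(s_0)-\theta(s)\bigr)$. Differentiating at $s_0$ gives
\[
\Psi'(s_0)=-2\pi\delta\,s_0\,\langle v_2,v_3\rangle^2\,\theta'(s_0).
\]
Since $b$ and $y$ generate $\Gamma$ and $\rho_{s_0}$ is irreducible, $\langle v_2,v_3\rangle\ne0$. So we may take $\kappa=-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Psi$ on $\Sigma$ vanishes on $L_2$, which is cut out by $h=1$. By Lemma \ref{lem:defining}(2), a tangent vector to $\Sigma$ at a point of $L_2$ that is killed by $d\Psi$ is tangent to $L_2$. Thus $d\Psi$ is nowhere zero along $L_2$, and it co-orients $L_2$. By Lemma \ref{lem:sign}, $L_1$ meets $L_2$ transversely.

Because $L_2$ is connected, this co-orientation either agrees everywhere or disagrees everywhere with the one induced by the orientations of $\Sigma$ and $L_2$. Likewise, the orientation of $L_1$ is everywhere that of increasing $s$ or everywhere that of decreasing $s$. By Lemma \ref{lem:sign}, there is therefore one sign $\kappa'$ with
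\[
\iota(\rho_s)=\kappa'\sgn\theta'(s)\qquad\text{for all }\rho_s\in\cP(K).
\]

All Euler numbers are odd by Proposition \ref{prop:euler}. If $m=0$, every sum in Corollary \ref{cor:levels} vanishes, and so does $\widetilde h(K)$. If $m\ne0$, adding these sums over $n$ gives $\sum\iota(\rho)=\kappa' m$. Since $m=-\sigma/2$, equation \eqref{eq:DR} shows that $\kappa'=1$. Corollary \ref{cor:levels} now gives the stated count for each $n$. For either sign of $m$ it gives
\[
\widetilde h(K)=\sgn(m)\sum_{\substack{n\text{ odd}\\|n|<2|m|}}t^n=\frac{t^{2m}-t^{-2m}}{t-t^{-1}}=-\frac{t^{\sigma}-t^{-\sigma}}{t-t^{-1}}.\qedhere
\]
\end{proof}

\begin{example}
The knot $7_3$ has $(p,q)=(13,9)$, with signs
\[
(+,-,+,+,-,+,+,-,+,+,-,+).
\]
So $m=2$, and the Euler numbers $1$ and $3$ occur. The knot $9_3$ has $(p,q)=(19,13)$ and $m=3$, so $1$, $3$ and $5$ occur. Both agree with \cite[Table 1]{LP}. The knot $9_6$ has $(p,q)=(27,5)$ and $m=3$, but that table lists only $5$ and $1$. Its trace field has degree $12$, while $\Lambda$ has degree $13$. The missing value $3$ must belong to the remaining, linear, factor of $\Lambda$.
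\end{example}

\section{Left-orderable surgeries}\label{sec:LO}

\subsection{A compact family of representations}
We now let the meridians become elliptic. On the region
\[
\Omega=\{(A,B)\in\bbR^2 \mid A\ge B\ge0,\ AB\le1\},
\]
put $c=\sqrt{1-AB}$ and
\begin{equation}\label{eq:elliptic}
a=\begin{pmatrix}c&-A\\B&c\end{pmatrix},\qquad
b=\begin{pmatrix}c&-B\\A&c\end{pmatrix}.
\end{equation}
On the \emph{parabolic side} $B=0$ this is \eqref{eq:parabolic} with $s=A$. On the \emph{diagonal} $A=B$ we have $a=b$. When $A>B>0$, the matrices $a$ and $b$ are rotations of the hyperbolic plane about distinct points. Thus the pair is irreducible everywhere off the diagonal.

As in Lemma \ref{lem:Riley}, the map $M\mapsto DM^{\mathsf T}D$ exchanges $a$ and $b$, so $w_{21}=-w_{12}$. Multiplying out gives
\[
wa-bw=(Bw_{22}-Aw_{11})\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Conjugating by the rotation through $\pi/2$ exchanges $A$ with $B$ and $w_{11}$ with $w_{22}$. Hence, as polynomials in $A$, $B$ and $c$,
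\[
Aw_{11}-Bw_{22}=(A-B)\,\Phi
\]
for some polynomial $\Phi$. Let $Z\subset\Omega$ be the zero set of $\Phi$. Every point of $Z$ defines a representation of $\Gamma$. Off the diagonal, the relation $wa=bw$ holds only on $Z$.

\begin{lem}\label{lem:compact}
The set $Z$ is compact. It contains neither the origin nor any point with $AB=1$. It meets the parabolic side in the points $(s,0)$ with $\rho_s\in\cP(K)$.
\end{lem}

\begin{proof}
On the parabolic side $\Phi=w_{11}$, and this equals $1$ at the origin. When $AB=1$ we have $a^{-1}=-a$ and $b^{-1}=-b$, while $ab=-\operatorname{diag}(A^2,B^2)$. So $w=\pm\operatorname{diag}(A^{p-1},B^{p-1})$ and
\[
\Phi=\pm\bigl(A^{p-1}+A^{p-2}B+\dots+B^{p-1}\bigr)\ne0 .
\]
Finally, $B$ and $c$ are bounded on $\Omega$. As $A\to\infty$ we have $w_{11}=\pm A^{p-1}+O(A^{p-2})$ and $w_{22}=O(A^{p-2})$, so $\Phi\ne0$ for large $A$.
\end{proof}

The curve $Z$ may be singular. The following balancing property replaces an orientation of it.

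\begin{prop}\label{prop:balance}
Let $Z_1$ be an open and closed subset of $Z$ that does not meet the diagonal. Then
\[
\sum_{(s,0)\in Z_1}\sgn\theta'(s)=0 .
\]
\end{prop}

\begin{proof}
Evaluate $h$, $b$, $y$ and $\Psi$ on the representations \eqref{eq:elliptic} of $F$. The function $\Psi$ is smooth where $AB<1$. The trace conditions of Lemma \ref{lem:defining} hold throughout $\Omega$. On $Z_1$ we have $h=1$, and $\langle b,y\rangle=\langle a,b\rangle$ is irreducible.

By Lemma \ref{lem:defining}(1) and Lemma \ref{lem:compact}, the set $Z_1$ has a compact neighborhood $U$ in $\Omega$ with two properties. It meets $\partial\Omega$ only along the parabolic side, away from the origin, and the zero set of $\Psi$ in $U$ is exactly $Z_1$. In particular, $|\Psi|$ has a positive lower bound on the frontier of $U$ in $\Omega$.

Choose $\tau>0$ below this bound and a regular value of both $\Psi$ and its restriction to the parabolic side. Then $U\cap\{\Psi=\tau\}$ is a compact $1$-manifold, co-oriented by $d\Psi$, whose boundary lies on the parabolic side. At the two ends of each of its arcs, $\partial\Psi/\partial A$ has opposite signs. So the sum of $\sgn\partial\Psi/\partial A$ over the boundary points is zero.

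By Lemma \ref{lem:sign}, the points $(s,0)\in Z_1$ are simple zeros of $\Psi$ on the parabolic side. For small $\tau$, there is exactly one boundary point near each of them and there are no others. The sign of $\partial\Psi/\partial A$ at that point is $\kappa\sgn\theta'(s)$.
\end{proof}

\subsection{Translation numbers and Dehn filling}
Define $\xi\colon\Omega\to[0,\frac12]$ by $\cos\pi\xi=c$. Both $a$ and $b$ turn vectors counterclockwise and have rotation number $\xi$. Let $\widetilde a$ and $\widetilde b$ be their lifts with translation number $\xi$. These vary continuously on $\Omega$, and on the parabolic side they are the lifts used in Section \ref{sec:ERC}.

At a point of $Z$, the elements $\widetilde w\widetilde a\widetilde w^{-1}$ and $\widetilde b$ lift the same matrix and have the same translation number, so they are equal. We obtain a representation $\widetilde\rho\colon\Gamma\to\Gt$, and a continuous function
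\[
\eta=\trans\widetilde\rho(\lambda)\colon Z\to\bbR .
\]
At a point $(s,0)\in Z$ we have $\xi=0$ and $\eta=e(\rho_s)$. At a point of $Z$ on the diagonal we have $0<\xi<\frac12$ by Lemma \ref{lem:compact}, and $\eta=0$ because $\widetilde\rho$ is abelian.

\begin{proof}[Proof of Theorem \ref{thm:LO}]
Here $m=|\sigma|/2>0$. By \cite{HT85}, the only reducible surgery on a two-bridge knot with $\sigma<0$ is $2p$-surgery on the torus knot $T(2,p)$. This slope exceeds $|\sigma|-1=p-2$, so $K(r)$ is irreducible. By \cite[Theorem 1.1]{BRW05}, it suffices to find a nontrivial homomorphism from $\pi_1(K(r))$ to a left-orderable group. For $r=0$ there is one to $\bbZ$. For $r\neq0$ we find one to $\Gt$, which is left-orderable because it acts faithfully on $\bbR$ preserving orientation.

Let $j=0$ if $r<0$, and $j=1$ if $r>0$. Consider the continuous function
\[
f=\eta+r\,(\xi-j)\colon Z\to\bbR .
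\]
It is negative at the points of $Z$ on the diagonal. At a point $(s,0)\in Z$ it equals $e(\rho_s)-jr$. This is nonzero, because $e(\rho_s)$ is odd and $jr$ is not an odd integer.

Suppose that $f$ has no zero. Then $Z_1=\{f>0\}$ is open and closed in $Z$ and misses the diagonal. By Proposition \ref{prop:balance},
\[
\sum_{e(\rho_s)>jr}\sgn\theta'(s)=0 .
\]
By Corollary \ref{cor:levels}, this sum is the number of odd integers $n$ with $jr<n<2m$. Since $0\le jr<2m-1$, that number is positive, a contradiction.

So $f$ vanishes at some point of $Z$, and this point has $A>B>0$. Let $\widetilde\rho$ be the corresponding representation, and let $\alpha\colon\Gamma\to\bbZ$ be the abelianization, with $\alpha(\mu)=1$. Define
\[
\widetilde\rho_j(\gamma)=\widetilde\rho(\gamma)\,z^{-j\alpha(\gamma)} .
\]
Then $\widetilde\rho_j(\mu)$ and $\widetilde\rho_j(\lambda)$ have translation numbers $\xi-j$ and $\eta$. They commute and $a$ is elliptic, so both lie in the preimage in $\Gt$ of the group of rotations about the center of $a$. On that preimage, $\trans$ is an isomorphism onto $\bbR$. Writing $r=k/l$ in lowest terms, we get
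\[
\trans\widetilde\rho_j(\mu^k\lambda^l)=k(\xi-j)+l\eta=lf=0 .
\]
Hence $\widetilde\rho_j(\mu^k\lambda^l)=1$, and $\widetilde\rho_j$ descends to $\pi_1(K(r))$. It is nontrivial because $a$ and $b$ generate an irreducible group.
\end{proof}

\section{Seifert circles and the Euler number}\label{sec:Seifert}

\subsection{Calculating the Euler number from a diagram}
Now let $K$ be any knot, fix a diagram, and let $\rho\in\cP(K)$. Label each Wirtinger arc by the fixed point in $\bbR/\bbZ$ of its meridian. For $x,x'\in\bbR/\bbZ$, let $d(x,x')\in[0,1)$ be the representative of $x'-x$.

Each crossing has three labels $x_{\mathrm{in}}$, $x_{\mathrm{over}}$ and $x_{\mathrm{out}}$. The meridian of the over-arc, raised to the sign of the crossing, carries $x_{\mathrm{in}}$ to $x_{\mathrm{out}}$. We call the crossing \emph{degenerate} if $x_{\mathrm{in}}=x_{\mathrm{over}}$, in which case all three labels agree. Some crossing is nondegenerate, since otherwise all labels agree and $\rho$ is reducible.

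The oriented smoothing of a crossing produces two \emph{steps}, $x_{\mathrm{in}}\to x_{\mathrm{over}}$ and $x_{\mathrm{over}}\to x_{\mathrm{out}}$, one on each of the two Seifert circles that meet there. The \emph{length} of a step $x\to x'$ is $d(x,x')$. It is $0$ at a degenerate crossing and lies in $(0,1)$ otherwise. Labels are constant between crossings, so the total length $W(v)$ of the steps on a Seifert circle $v$ is an integer.

\begin{lem}\label{lem:crossing}
At a nondegenerate crossing, the lengths of the two steps add up to more than $1$ if the crossing is positive, and to less than $1$ if it is negative. If $N'$ is the number of nondegenerate crossings, then
\[
e(\rho)=\sum_v W(v)-N' .
\]
\end{lem}

\begin{proof}
Start at a fixed point of $\widetilde\rho(\mu)$ in $\bbR$, and apply the factors of \eqref{eq:longitude} from right to left. The power of $\mu$ does not move the point. Each later factor corresponds to a crossing, and it carries a lift of $x_{\mathrm{in}}$ to a lift of $x_{\mathrm{out}}$. The Euler number is the sum of these displacements.

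At a degenerate crossing the displacement is $0$. At a nondegenerate one, translate $\bbR$ so that the lifted meridian of the over-arc has fixed set $\bbZ$, and so that $x_{\mathrm{in}}$ is lifted to $u\in(0,1)$. Its image $u'$ also lies in $(0,1)$. We have $u'>u$ if the crossing is positive, and $u'<u$ if it is negative. The two steps have lengths $1-u$ and $u'$, whose sum is $1$ plus the displacement $u'-u$. Summing over the nondegenerate crossings gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Form $\cG'$ from $\cG$ by deleting the edges of degenerate crossings, and then the isolated vertices. It is nonempty. It has $N'$ edges and, say, $V'$ vertices, so
\[
V'-N'\ge 1-b_1(\cG') .
\]
Let $\cG'_\pm=\cG'\cap\cG_\pm$. We have $W(v)\ge1$ for the vertices $v$ of $\cG'$, and $W(v)=0$ for all other vertices.

Let $P$ be a component of $\cG'_+$ with $N_P$ edges. We claim that
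\[
\sum_{v\in P}W(v)\ge N_P+1 .
\]
This is clear if $P$ is a single vertex. Otherwise each edge of $P$ contributes two steps on circles of $P$, of total length greater than $1$. The sum is then an integer greater than $N_P$, which proves the claim.

Now $N_P+1$ equals $b_1(P)$ plus the number of vertices of $P$. Summing over $P$ and applying Lemma \ref{lem:crossing}, we get
\[
e(\rho)\ge V'+b_1(\cG'_+)-N'\ge 1-\bigl(b_1(\cG')-b_1(\cG'_+)\bigr).
\]
A cycle of $\cG'$ supported on positive edges lies in $\cG'_+$. Thus $H_1(\cG')/H_1(\cG'_+)$ injects into $H_1(\cG)/H_1(\cG_+)$, and
\[
e(\rho)\ge 1-b_1(\cG)+b_1(\cG_+).
\]

For the upper bound, replace the length $\ell$ of each step at a nondegenerate crossing by $1-\ell$. Let $W^-(v)$ be the sum of the new lengths on $v$, which is a positive integer for each vertex of $\cG'$. There are $2N'$ such steps, so
\[
-e(\rho)=\sum_v W^-(v)-N' .
\]
The two new lengths at a negative nondegenerate crossing add up to more than $1$. The argument above, applied to $\cG'_-$, gives $-e(\rho)\ge1-b_1(\cG)+b_1(\cG_-)$.

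Finally, suppose that the diagram is reduced and alternating, and put $\beta_\pm=b_1(\cG_\pm)$. Seifert's algorithm gives a surface of minimal genus, and all edges in a block of $\cG$ have the same sign \cite{Cro89}. Hence
\[
b_1(\cG)=\beta_++\beta_-=2g .
\]
Let $N_\pm$ be the numbers of positive and negative crossings, and let $D_\pm$ be the numbers of positive and negative edges in a spanning tree of $\cG$. Traczyk's formula \cite{Tra04} states that $\sigma=-(N_+-N_-)+(D_+-D_-)$. Since $\beta_\pm=N_\pm-D_\pm$, this reads $\sigma=\beta_--\beta_+$. So $\beta_\pm=g\mp\sigma/2$. The inequalities $1-\beta_-\le e(\rho)\le\beta_+-1$ are then equivalent to $|e(\rho)+\sigma/2|\le g-1$.
\end{proof}

\begin{remark}\label{rem:maximal}
For a two-bridge knot with $\sigma=-2g$, Theorems \ref{thm:main} and \ref{thm:bound} show that the set of Euler numbers is exactly $\{1,3,\dots,2g-1\}$. So both ends of the bound are attained in every genus. The two theorems also show that a two-bridge knot has a parabolic representation with $|e|=2g-1$ if and only if $|\sigma|=2g$.
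\end{remark}

\subsection{Applications}
We use the obstruction of Le and Palmer \cite[Theorem 1.4]{LP} in the following form. Suppose that the trace field of a hyperbolic knot has no quadratic subfield and no proper real subfield other than $\bbQ$. If some real Galois conjugate $\rho$ of the holonomy has $|e(\rho)|<2g-1$, then the knot complement contains no totally geodesic surface.

\begin{proof}[Proof of Corollary \ref{cor:TGS}]
In case (1), the trace field is non-real and has a real place, so it is not quadratic. The hypothesis on subfields therefore holds. The real place gives a Galois conjugate $\rho\in\cP(K)$ of the holonomy. By Theorem \ref{thm:bound},
\[
|e(\rho)|\le g-1+|\sigma|/2<2g-1 .
\]

In case (2), let $k=(p-1)/2$. The group $(\bbZ/p)^\times/\{\pm1\}$ has prime order $k$, and $2$ is a nontrivial element of it, hence a generator. By Lemma \ref{lem:Riley}, Frobenius permutes the roots of $\Lambda$ modulo $2$ transitively, so $\Lambda$ is irreducible. This irreducibility argument goes back to Riley \cite{Ril72}. The holonomy is given by a root of $\Lambda$, and that root generates the trace field \cite[Section 4.5]{MR03}. So the trace field has odd prime degree $k$, and every element of $\cP(K)$ is a Galois conjugate of the holonomy.

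The symmetry $\varepsilon_{p-i}=\varepsilon_i$ gives $m=\varepsilon_1+\dots+\varepsilon_k$. This is odd, so $m\neq0$. By Corollary \ref{cor:levels}, some $\rho\in\cP(K)$ has $|e(\rho)|=1$, and $1<2g-1$ since $g\ge2$.
\end{proof}

Case (2) covers the determinants $23,47,59,83,107,\dots$ without any computation. Case (1) covers nine of the $24$ knots treated numerically in \cite{LP}, namely
\[
8_4,\ 8_6,\ 8_{14},\ 9_8,\ 9_{12},\ 9_{15},\ 9_{21},\ 9_{25},\ 9_{39},
\]
all of which are alternating with $g=2$ and $|\sigma|=2$.

\section{Further questions}\label{sec:questions}

When $r$ is a positive odd integer, the function $f$ of Section \ref{sec:LO} vanishes at the parabolic representations of Euler number $r$. These need not descend to $K(r)$, which is why Theorem \ref{thm:LO} omits such slopes.

\begin{quest}
Let $K$ be a two-bridge knot with $\sigma\le-4$, and let $r\in\{1,3,\dots,|\sigma|-3\}$. Does $\pi_1(K(r))$ have a nontrivial representation into $\Gt$?
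\end{quest}

Theorem \ref{thm:main} is a signed count, and pairs of representations with opposite signs may cancel in it. If there are no such pairs, the proof of Theorem \ref{thm:LO} also covers the slopes above.

\begin{quest}
Does a two-bridge knot with $|\sigma|=2g$ have exactly $g$ real parabolic representations?
\end{quest}

Finally, our upper bounds hold for all alternating knots, but our existence results use two generators in an essential way. Remark \ref{rem:maximal} suggests the following.

\begin{quest}
Does every prime alternating knot with $|\sigma|=2g$ have a real parabolic representation with $|e|=2g-1$?
\end{quest}

\end{document}
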